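# Asymptotically commuting measures and bounded harmonic functions: the optimal hypothesis and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartman, Hrušková and Segev proved that every bounded $\mu$-harmonic function on a group is $\theta$-harmonic if $\|\theta\mu^n-\mu^n\theta\|\to0$ and $\theta\ll\sum_n2^{-n-1}\mu^n$. We replace the second hypothesis by a weaker one that is necessary and sufficient, and we compute the exact defect when it fails. On a countable group the condition is $\operatorname{supp}\theta\subseteq S^{-1}SS^{-1}$ in place of $\operatorname{supp}\theta\subseteq S$, where $S$ is the monoid generated by $\operatorname{supp}\mu$. We also prove a converse, compute the limit of $\|\theta\mu^n-\mu^n\theta\|$, and give a sharp version for Markov chains. Finally, we answer their question about hyperbolic groups in the negative.

## 1. Introduction

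Let $G$ be a group with a $\sigma$-algebra for which multiplication is jointly measurable. No topology is assumed. We write convolution as juxtaposition, put $1=\mu^0=\delta_e$, and use the total variation norm in which probability measures have norm $1$. Throughout, $\mu$ and $\theta$ are probability measures on $G$, and
$$\rho=\sum_{n\ge0}2^{-n-1}\mu^n,\qquad c_n=\|\theta\mu^n-\mu^n\theta\|,\qquad P_\theta h(x)=\int h(xy)\,d\theta(y).$$
Let $H(\mu)$ be the space of bounded measurable real functions with $P_\mu h=h$ everywhere. The number
$$\Delta=\sup\{\|P_\theta h-h\|_\infty : h\in H(\mu),\ \|h\|_\infty\le1\}$$
vanishes exactly when $H(\mu)\subseteq H(\theta)$.

A prime denotes the corresponding object for the opposite group. Thus $H'(\mu)$ consists of the bounded solutions of $h(x)=\int h(yx)\,d\mu(y)$. When inversion is measurable, it identifies $H'(\mu)$ with $H(\check\mu)$, where $\check\mu$ is the reflected measure.

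### Previous results

Two commuting admissible measures on a locally compact second countable group have the same bounded harmonic functions; see Bader–Shalom [BS] and the introduction of [HHS]. To my knowledge, the strongest theorem of this type is the following.

**Theorem** (Hartman–Hrušková–Segev [HHS, Theorem A]). *If $\theta\ll\rho$ and $c_n\to0$, then $H(\mu)\subseteq H(\theta)$.*

Examples in [HHS] show that the hypothesis $\theta\ll\rho$ cannot simply be deleted, and that the inclusion does not imply $c_n\to0$. That paper also proves a version for Markov kernels under uniform domination.

Derriennic's theorem [De] gives a criterion of a different kind: the inclusion holds if and only if $\frac1n\|\sum_{i=1}^n(\theta-1)\mu^i\|\to0$ (see [HHS, §4.3]). More recently, Gournay [Go] proved the inclusion for $\theta=\delta_s\ll\rho$ on a countable group when the walk almost surely visits the centraliser of $s$ infinitely often.

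### The optimal hypothesis

Call a finite positive measure $\eta$ *detached* if $\rho\eta\rho\perp\rho$. This property passes to smaller measures and to countable sums of finite total mass. So among the sets $N$ for which $\theta|_N$ is detached there is one of maximal $\theta$-measure, unique up to null sets. For this $N$ put
$$\theta^\perp=\theta|_N,\qquad \theta^\circ=\theta-\theta^\perp .$$
We call $\theta$ *attached* if $\theta^\perp=0$. This depends only on the measure classes of $\mu$ and $\theta$. Every $\theta\ll\rho$ is attached, because $\rho\rho\ll\rho$.

**Theorem 1.** *Suppose only that $\liminf c_n=0$. Then $P_{\theta^\circ}h=\|\theta^\circ\|\,h$ for every $h\in H(\mu)$, and*
$$\Delta=2\|\theta^\perp\|.$$
*In particular, $H(\mu)\subseteq H(\theta)$ if and only if $\theta$ is attached.*

**Corollary 2.** *Suppose that $\liminf c_n=0$.*

1. *If $G$ is countable and discrete, and $S$ is the monoid generated by $\operatorname{supp}\mu$, then $\Delta=2\,\theta(G\setminus S^{-1}SS^{-1})$.*
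2. *If moreover $G$ has no free subsemigroup of rank two, then $H(\mu)\subseteq H(\theta)$ if and only if $\operatorname{supp}\theta$ lies in the subgroup generated by $\operatorname{supp}\mu$. In every countable group that has such a subsemigroup, this equivalence fails for some commuting $\mu,\theta$.*
3. *If $G$ is locally compact and second countable, and $\mu$ is spread out and generating, then $H(\mu)\subseteq H(\theta)$ with no further condition on $\theta$.*

Here *generating* means $\operatorname{supp}\rho=G$, and *spread out* means that some power of $\mu$ is not singular to Haar measure.

The set $S^{-1}SS^{-1}$ can be much larger than $S$. For example, in the group of maps $x\mapsto2^kx+r$ with $k\in\mathbb Z$ and $r\in\mathbb Z[1/2]$, the maps $x/2$ and $(x+1)/2$ generate a free monoid $S$, yet $S^{-1}SS^{-1}$ is the whole group.

### The converse

The set $\{r\in\mathbb Z:\|\mu^{n+r}-\mu^n\|\to0\}$ is a subgroup $d\mathbb Z$, with $d\ge0$. We call $d$ the *period* of $\mu$. Put $J=\{0,\dots,d-1\}$ if $d\ge1$, and $J=\mathbb Z$ if $d=0$. All congruences below are modulo $d$.

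**Theorem 3.** *The following are equivalent.*

* *(a) $\theta$ is attached and $\liminf c_n=0$.*
* *(b) $H(\mu)\subseteq H(\theta)$ and $c_n\to0$.*
* *(c) $\theta=\sum_{j\in J}\theta_j$, where the $\theta_j$ are positive measures satisfying*
$$\big\|\theta_j\mu^n-\|\theta_j\|\mu^{n+j}\big\|\to0,\qquad \big\|\mu^n\theta_j-\|\theta_j\|\mu^{n+j}\big\|\to0. \tag{1}$$

*If $d=1$, they are also equivalent to each of the following.*

* *(d) $H(\mu)\subseteq H(\theta)$ and $H'(\mu)\subseteq H'(\theta)$.*
* *(e) $\theta-1$ is a norm limit of measures $(1-\mu)\kappa(1-\mu)$, with $\kappa$ a finite signed measure.*

Thus an attached measure asymptotically commutes with $\mu$ exactly when it acts asymptotically, on both sides, as a mixture of time shifts.

Replacing $\mu$ by $(1+\mu)/2$ makes $d=1$ without changing $H(\mu)$, $H'(\mu)$ or the class of $\rho$. If $d=1$ and both measures are symmetric, the two inclusions in (d) are equivalent. In that case asymptotic commutativity is *necessary* for $H(\mu)\subseteq H(\theta)$.

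### An exact formula

Both theorems rest on a result with no hypotheses. Let $X_1,X_2,\dots,Y_1,Y_2,\dots$ be independent with law $\mu$, and put
$$W_n=X_1\cdots X_n,\qquad W'_n=Y_n\cdots Y_1.$$
For $j\in J$ and $n\ge\max(j,0)$, let $f_{j,n}$ and $f'_{j,n}$ be the densities, with respect to $\mu^n$, of the absolutely continuous parts of $\theta\mu^{n-j}$ and $\mu^{n-j}\theta$.

**Theorem 4.** *For arbitrary $\mu$ and $\theta$, the limits $u_j=\lim_nf_{j,n}(W_n)$ and $u'_j=\lim_nf'_{j,n}(W'_n)$ exist in $L^1$. Put*
$$u=\sum_ju_j,\quad u'=\sum_ju'_j,\quad p=\mathbb Eu,\quad p'=\mathbb Eu',\quad D=\sum_j\mathbb E|u_j-u'_j|.$$

1. *The masses of the $\rho$-absolutely continuous parts of $\theta\mu^n$ and $\mu^n\theta$ increase to $p$ and $p'$ respectively.*
2. *We have $D+|p-p'|\le\liminf c_n\le\limsup c_n\le D+(1-p)+(1-p')$. In particular, $c_n\to D$ whenever $\theta\ll\rho$.*
3. *We have $\Delta=\mathbb E|u-1|+1-p$.*
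4. *We have $2(1-p)\le\Delta\le2(1-p)+\liminf c_n$. If $d=1$, then $\limsup c_n\le\Delta+\Delta'$.*

For instance, let $G$ be countable and $\mu$ generating with $d=1$. If $\nu$ and $\check\nu$ are the harmonic measures on the Poisson boundaries of $\mu$ and $\check\mu$, then for every $\theta$,
$$\lim_{n\to\infty}\|\theta\mu^n-\mu^n\theta\|=\iint\left|\frac{d(\theta\nu)}{d\nu}(\xi)-\frac{d(\check\theta\check\nu)}{d\check\nu}(\zeta)\right|d\nu(\xi)\,d\check\nu(\zeta). \tag{2}$$

### Hyperbolic groups and Markov chains

Question 3.3 of [HHS] asks whether two measures on a hyperbolic group that asymptotically centralise each other must commute. The authors expected that they must. Condition (e) suggests how to build counterexamples.

**Theorem 5.** *Let $G$ be a non-elementary hyperbolic group. Let $\mu$ be finitely supported, symmetric and generating, with $\mu(e)>0$. Then there is a probability measure $\theta$ with the same four properties such that $\theta\mu\ne\mu\theta$ and*
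$$\|\theta\mu^n-\mu^n\theta\|+\|\mu\theta^n-\theta^n\mu\|=O(n^{-1/2}).$$

For Markov kernels, [HHS, Theorem 3.6] is the case of constant $w$ in the next result.

**Theorem 6.** *Let $P,Q$ be Markov kernels on a measurable space $M$, with $\|\delta_yP^nQ-\delta_yQP^n\|\to0$ for all $y$. Put $\tilde P=\sum_{k\ge0}2^{-k-1}P^k$. Let $w\colon M\to[1,\infty]$ be measurable, with $Q(y,\cdot)\le w(y)\tilde P(y,\cdot)$ wherever $w(y)<\infty$. If the $P$-chain $(\xi_n)$ started at $x$ satisfies*
$$\sum_n1/w(\xi_n)=\infty\quad\text{almost surely},$$
*then $Qh(x)=h(x)$ for every bounded $P$-harmonic $h$.*

*This is sharp. For every sequence of reals $w_n\ge8$ with $\sum1/w_n<\infty$, there are commuting kernels $P,Q$ satisfying the domination, with $w(\xi_n)=w_n$, for which some bounded $P$-harmonic function is not $Q$-harmonic.*

The proof of Theorem 1 uses twice that the two ends of a long random product are independent. The first use gives Theorem 4(2). The second gives a zero–one law for the event that the walk started from $\theta$ enters the part of $G$ seen by $\rho$.

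## 2. Preliminaries

The first lemma is a form of the classical zero–two law; compare [Fo, De]. We include a proof valid in our generality.

**Lemma 7.** *If $k\not\equiv l$, then $\mu^k\perp\mu^l$.*

*Proof.* Suppose that $r\ge1$ and that $\tau=\mu^k\wedge\mu^{k+r}$ has mass $t>0$. We must show that $r\in d\mathbb Z$.

Consider polynomials in a central variable $z$ with signed measures as coefficients, normed by the sum of the norms of the coefficients. Write
$$F=\tfrac12(\mu^k+z\mu^{k+r})=\tfrac{1+z}2\,\tau+R,\qquad \|R\|=1-t.$$
By unimodality of the binomial coefficients,
$$b_i:=\big\|(1-z)\big(\tfrac{1+z}2\big)^i\big\|=2^{1-i}\tbinom i{\lfloor i/2\rfloor}\to0.$$
Expanding $F^m$ into ordered products gives
$$\|(1-z)F^m\|\le\sum_{i=0}^m\tbinom mi t^i(1-t)^{m-i}b_i\longrightarrow0.$$
On polynomials of degree at most $m+1$, the map $\sum_i\alpha_iz^i\mapsto\sum_i\alpha_i\mu^{r(m+1-i)}$ is a linear contraction. It sends $F^m$ to $\mu^{(k+r)m+r}$ and $zF^m$ to $\mu^{(k+r)m}$. So the non-increasing sequence $\|\mu^{n+r}-\mu^n\|$ tends to $0$. ∎

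By Lemma 7 there are disjoint measurable sets $A_i$, $i\in\mathbb Z/d\mathbb Z$, with $\mu^n(A_n)=1$ for all $n\ge0$. When $d=0$ we take $A_i=\emptyset$ for $i<0$. Let $A=\bigcup_iA_i$. By the Lebesgue decomposition, after removing a $\rho$-null set we may assume that
$$\rho(A)=1,\qquad(\rho\theta\rho)|_A\ll\rho. \tag{3}$$
Then $(\mu^m\theta\mu^n)|_A$ is exactly the $\rho$-absolutely continuous part of $\mu^m\theta\mu^n$. Put
$$\rho_i=\rho|_{A_i}=\sum_{n\ge0,\ n\equiv i}2^{-n-1}\mu^n.$$

Let $\gamma$ have law $\theta$ and be independent of all the $X_i$ and $Y_i$. For $j\in J$ and $m,n\ge0$, define the event
$$\Omega^j_{m,n}=\{W'_m\gamma W_n\in A_{m+n+j}\}.$$

**Lemma 8.** *Up to null sets, $\Omega^j_{m,n}$ increases in both $m$ and $n$.*

*Proof.* Put $i=m+n+j$. By (3), the law of $W'_m\gamma W_n$ on $\Omega^j_{m,n}$ is absolutely continuous with respect to $\rho_i$. After multiplication on either side by an independent increment, it is absolutely continuous with respect to $\rho_i\mu=\mu\rho_i$. This measure is carried by $A_{i+1}$. ∎

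Define
$$\Omega_j^+=\bigcup_n\Omega^j_{0,n},\qquad\Omega_j^-=\bigcup_m\Omega^j_{m,0},\qquad\Omega_j=\bigcup_{m,n}\Omega^j_{m,n},$$
and let $p_j=\mathbb P(\Omega_j^+)$ and $p'_j=\mathbb P(\Omega_j^-)$. For fixed $m,n$, the events $\Omega^j_{m,n}$ are disjoint. By Lemma 8, the events $\Omega_j$ are therefore disjoint up to null sets, and
$$(\theta\mu^n)(A_{n+j})\uparrow p_j,\qquad(\theta\mu^n)(A)\uparrow\sum_jp_j. \tag{4}$$
The same holds for $\mu^n\theta$ and $p'_j$.

We write $f\cdot\alpha$ for the measure with density $f$ with respect to $\alpha$. The reverse martingale argument in the next lemma is classical in boundary theory; compare [De, KV].

**Lemma 9.** *For each $j\in J$, the sequence $f_{j,n}(W_n)$ converges in $L^1$ to a limit $u_j$. Moreover, $\mathbb Eu_j=p_j$ and*
$$\big\|(\theta\mu^{n-j})|_{A_n}-f_{j,n}\cdot\mu^n\big\|\to0. \tag{5}$$
*The corresponding statements hold in the opposite group.*

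*Proof.* Write $f_n=f_{j,n}$ and $a_n=\int f_n\,d\mu^n\le1$. For $n\ge k$, the measure $(f_k\cdot\mu^k)\mu^{n-k}$ is $B\mapsto\mathbb E[f_k(W_k)\mathbf 1_B(W_n)]$. It therefore equals $g\cdot\mu^n$, where $g(W_n)=\mathbb E[f_k(W_k)\mid W_n]$. It is also dominated by $\theta\mu^{n-j}$, so $g\le f_n$ holds $\mu^n$-almost everywhere. Hence $a_n$ increases to a limit $a$, and
$$\mathbb E\big|f_n(W_n)-\mathbb E[f_k(W_k)\mid W_n]\big|=a_n-a_k.$$
Conditioning on $W_n$ here is the same as conditioning on $\sigma(W_n,X_{n+1},X_{n+2},\dots)$, and these $\sigma$-algebras decrease. By the reverse martingale theorem, the conditional expectations converge in $L^1$ as $n\to\infty$. Thus
$$\limsup_{m,n\to\infty}\mathbb E|f_n(W_n)-f_m(W_m)|\le2(a-a_k)$$
for every $k$. So $f_n(W_n)$ converges in $L^1$, to a limit of mean $a$.

We have $f_n\cdot\mu^n\le(\theta\mu^{n-j})|_{A_n}$. In view of (4), both remaining assertions follow once we show $a\ge p_j$.

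Fix $k\ge\max(j,0)$ and let $\alpha=(\theta\mu^{k-j})|_{A_k}$. For a positive integer $C$, put
$$\beta_C=\alpha\wedge\Big(C\sum_{0\le l\le C,\ l\equiv k}\mu^l\Big).$$
Since $\alpha\ll\rho_k$, we have $\beta_C\uparrow\alpha$. The measure $\beta_C\mu^{n-k}$ is dominated by $\theta\mu^{n-j}$. Its $\mu^n$-singular part has mass at most
$$C\sum_{0\le l\le C,\ l\equiv k}\|\mu^{n+l-k}-\mu^n\|,$$
which tends to $0$ by the definition of $d$. Hence $a\ge\|\beta_C\|$. Letting $C\to\infty$ and then $k\to\infty$ gives $a\ge p_j$. ∎

## 3. Proof of Theorem 4

Lemma 9 and (4) give the existence of the limits and part 1, with $p=\sum_jp_j$ and $p'=\sum_jp'_j$.

**Part 2.** Fix $j$. Put $k=\lceil n/2\rceil$ and
$$Z_n=W_kW'_{n-k}=X_1\cdots X_kY_{n-k}\cdots Y_1.$$
Let $M_k=\mathbb E[u_j\mid X_1,\dots,X_k]$, so that $M_k\to u_j$ in $L^1$. The tuples $(X_1,\dots,X_k,Z_n)$ and $(X_1,\dots,X_k,W_n)$ have the same law. Therefore
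$$\mathbb E|f_{j,n}(Z_n)-M_k|=\mathbb E|f_{j,n}(W_n)-M_k|\to0,$$
and $f_{j,n}(Z_n)\to u_j$ in $L^1$. The same argument with $Y_1,\dots,Y_{n-k}$ gives $f'_{j,n}(Z_n)\to u'_j$ in $L^1$. Since $Z_n$ has law $\mu^n$, (5) and its counterpart yield
$$\big\|(\theta\mu^{n-j}-\mu^{n-j}\theta)|_{A_n}\big\|=\mathbb E|f_{j,n}(Z_n)-f'_{j,n}(Z_n)|+o(1)\longrightarrow\mathbb E|u_j-u'_j|.$$
By (4), $\|(\theta\mu^n-\mu^n\theta)|_{A_{n+j}}\|\le p_j+p'_j$ for all $n$. Summing over $j$ by dominated convergence gives
$$\|(\theta\mu^n-\mu^n\theta)|_A\|\to D.$$
On $G\setminus A$, the commutator is a difference of two positive measures whose masses tend to $1-p$ and $1-p'$. This proves the inequalities. If $\theta\ll\rho$, then $p=p'=1$ by part 1, so $c_n\to D$.

**Part 3, upper bound.** Let $h\in H(\mu)$, and let $h_\infty$ be the limit of the bounded martingale $h(W_n)$. By Lemma 9,
$$\int_{A_{n+j}}h\,d(\theta\mu^n)\to\mathbb E[u_jh_\infty],$$
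and these integrals are bounded by $p_j\|h\|_\infty$. Since $P_\theta h(e)=\int h\,d(\theta\mu^n)$ for all $n$, and $h(e)=\mathbb Eh_\infty$, we get
$$P_\theta h(e)-h(e)=\mathbb E[(u-1)h_\infty]+\lim_n\mathbb E\big[h(\gamma W_n)\mathbf 1_{\{\gamma W_n\notin A\}}\big]. \tag{6}$$
The space $H(\mu)$ is invariant under left translations. Hence (6) gives $\Delta\le\mathbb E|u-1|+1-p$.

**Part 3, lower bound.** We construct an extremal function. Choose $1\le n_1<n_2<\cdots$ such that the functions $\varphi_k=\sum_{j\in J,\,|j|\le k}f_{j,n_k}$ satisfy
$$\mathbb E\Big|\varphi_k(W_{n_k})-\sum_{j\in J,\,|j|\le k}u_j\Big|\le2^{-k}.$$
Then $\varphi_k(W_{n_k})\to u$ almost surely. For $i\in\mathbb Z$, define the measurable function
$$h_i(x)=\mathbb P\Big(xW_n\in A_{n+i}\text{ for all large }n,\ \text{ and }\ \limsup_k\varphi_k(xW_{n_k-i})<1\Big).$$
Conditioning on $X_1$ gives $h_i=P_\mu h_{i+1}$. It follows that
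$$\|h_i-h_{i+d}\|_\infty=\|(P_{\mu^{n+d}}-P_{\mu^n})h_{i+d+n}\|_\infty\le\|\mu^{n+d}-\mu^n\|\to0.$$
So $h_i$ depends only on $i$ modulo $d$, and $h=\sum_{i\in J}h_i$ satisfies $P_\mu h=h$. The events defining the summands are disjoint, so
$$0\le h(x)\le\mathbb P(xW_n\in A\text{ for all large }n)\le1. \tag{7}$$

Almost surely, $W_l\in A_l$ for all $l$. Hence $h_i(W_n)=0$ almost surely for $i\not\equiv n$, while $h_n(W_n)=\mathbb P(u<1\mid X_1,\dots,X_n)$. By Lévy's zero–one law, $h_\infty=\mathbf 1_{\{u<1\}}$.

By (7) and the Markov property,
$$\mathbb E\big[h(\gamma W_n)\mathbf 1_{\{\gamma W_n\notin A\}}\big]\le\mathbb P\Big(\bigcup_j\Omega_j^+\Big)-\mathbb P(\gamma W_n\in A)\to0.$$
Thus (6) gives $h(e)-P_\theta h(e)=\mathbb E(1-u)^+$. Testing with $2h-1$, we obtain
$$\Delta\ge2\,\mathbb E(1-u)^+=\mathbb E|u-1|+1-p.$$

**Part 4.** The lower bound follows from part 3 and $\mathbb E|u-1|\ge1-p$. Since $u$ and $u'$ are independent, Jensen's inequality gives $\mathbb E|u-p'|\le\mathbb E|u-u'|\le D$. By parts 2 and 3,
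$$\Delta\le D+|p'-p|+2(1-p)\le\liminf c_n+2(1-p).$$
If $d=1$, then $D=\mathbb E|u-u'|\le\mathbb E|u-1|+\mathbb E|u'-1|$. Part 2, together with part 3 for $G$ and for its opposite, gives $\limsup c_n\le\Delta+\Delta'$. ∎

*Derivation of (2).* In that setting $p=p'=1$. The construction of $h$ works with any threshold in place of $1$. So $u$ is measurable with respect to the limits $h_\infty$, that is, it is a function of the boundary point of the walk. By (6) and the Poisson formula, this function is $d(\theta\nu)/d\nu$. Inversion gives the corresponding description of $u'$, which is independent of $u$. Now apply part 2.

## 4. Proofs of Theorems 1 and 3 and Corollary 2

### Proof of Theorem 1

*Step 1: the densities are constant.* By Theorem 4(2), $D=0$. So the independent variables $u_j$ and $u'_j$ are almost surely equal, and hence constant:
$$u_j=u'_j=p_j=p'_j.$$
Theorem 4(3) now gives $\Delta=2(1-p)$. Lemma 9 gives
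$$\|(\theta\mu^n)|_{A_{n+j}}-p_j\mu^{n+j}\|\to0,\qquad\|(\mu^n\theta)|_{A_{n+j}}-p_j\mu^{n+j}\|\to0. \tag{8}$$

*Step 2: a zero–one law.* We have
$$|\mathbb P(\Omega^j_{n,n})-\mathbb P(\Omega^j_{0,2n})|\le\|\mu^n\theta\mu^n-\theta\mu^{2n}\|\le c_n.$$
Let $n\to\infty$ along a subsequence on which $c_n\to0$. By Lemma 8, $\mathbb P(\Omega_j)=p_j$. Both $\Omega_j^+$ and $\Omega_j^-$ are contained in $\Omega_j$ and have probability $p_j$. Hence
$$\Omega_j^+=\Omega_j^-=\Omega_j\quad\text{up to null sets}.$$
The event $\Omega_j^+$ depends only on $\gamma$ and the $X_i$, whereas $\Omega_j^-$ depends only on $\gamma$ and the $Y_i$. They are conditionally independent given $\gamma$, so
$$\mathbb P(\Omega_j\mid\gamma)=\mathbb P(\Omega_j^+\cap\Omega_j^-\mid\gamma)=\mathbb P(\Omega_j\mid\gamma)^2.$$
Therefore $\Omega_j=\{\gamma\in B_j\}$ up to a null set, for some measurable $B_j\subseteq G$. We may take the $B_j$ disjoint. Put $\theta_j=\theta|_{B_j}$, so that $\|\theta_j\|=p_j$.

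*Step 3: identification of the detached part.* Let $N=G\setminus\bigcup_jB_j$, so that $\theta(N)=1-p$. On $\{\gamma\in N\}$, almost surely no product $W'_m\gamma W_n$ lies in $A$. Thus $\theta|_N$ is detached.

On the other hand, $\theta^\perp\mu^n\perp\rho$ for every $n$, so Theorem 4(1) gives $\|\theta^\perp\|\le1-p$. Hence $N$ has the maximal possible measure, and
$$\|\theta^\perp\|=1-p,\qquad\theta^\circ=\sum_j\theta_j. \tag{9}$$
Together with Step 1, this proves $\Delta=2\|\theta^\perp\|$.

*Step 4: the attached part.* By Step 2,
$$\|\theta_j\mu^n-(\theta\mu^n)|_{A_{n+j}}\|\le\mathbb P(\Omega_j^+\setminus\Omega^j_{0,n})\to0,$$
and likewise on the other side. By (8), the measures $\theta_j$ satisfy (1). For $h\in H(\mu)$ we obtain
$$P_{\theta_j}h=P_{\theta_j\mu^n}h\longrightarrow p_jh.$$
Summing over $j$ gives $P_{\theta^\circ}h=\|\theta^\circ\|h$. ∎

### Proof of Theorem 3

The implication (a)⇒(c) follows from (9) and Step 4.

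Assume (c). The end of Step 4 shows that $H(\mu)\subseteq H(\theta)$. Also $c_n\le\sum_j\|\theta_j\mu^n-\mu^n\theta_j\|$, where the $j$-th term tends to $0$ and is at most $2\|\theta_j\|$. So $c_n\to0$, and (b) holds. The implication (b)⇒(a) follows from Theorem 1.

Now let $d=1$. Then (c) says that $(\theta-1)\mu^n\to0$ and $\mu^n(\theta-1)\to0$ in norm. This implies (d), and (d) implies (b) by Theorem 4(4).

Under (c), we have $\theta-1=\lim_n(1-\mu^n)(\theta-1)(1-\mu^n)$. This gives (e), because $1-\mu^n$ is the product of $1-\mu$ and a polynomial in $\mu$. Conversely, (e) implies (c), because $\|(1-\mu)\mu^n\|\to0$ and $\|\mu^n\|=1$. ∎

### Proof of Corollary 2

**Part 1.** The measure $\delta_g$ is detached exactly when $SgS\cap S=\emptyset$, that is, when $g\notin S^{-1}SS^{-1}$. Apply Theorem 1.

**Part 2.** We recall the standard argument that $SS^{-1}$ is a group. Let $a,b\in S$. Two distinct positive words in $a,b$ are equal in $G$; cancel their longest common prefix. We obtain either $av=bv'$ with $v,v'\in S$, or $v=e$ for a nonempty word $v$. In the second case, if $v$ starts with $a$, say, then $b=vb\in aS$.

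In both cases $aS\cap bS\ne\emptyset$. Thus $S^{-1}S\subseteq SS^{-1}$, and so $SS^{-1}=S^{-1}SS^{-1}$ is the subgroup generated by $S$. Apply part 1.

Conversely, suppose that $a,b$ generate a free semigroup. Let $\theta$ be uniform on $\{a,ba,bb\}$, and let $\mu=\theta^2$. These measures commute. The subgroup generated by $\operatorname{supp}\mu$ contains $(baa)(aa)^{-1}=b$ and $bba$, so it contains $\operatorname{supp}\theta$.

However, $\{a,ba,bb\}$ is a prefix code, so distinct powers of $\theta$ have disjoint supports. Hence $\theta\mu^n\perp\rho$ for all $n$. By Theorem 4, $p=0$ and $\Delta=2$.

**Part 3.** Choose $k\ge1$ and a nonzero positive measure $\alpha\le\mu^k$ that is absolutely continuous with respect to Haar measure.

Suppose that $\rho(E)=0$. Then $(\rho\alpha)(E)=0$, so the continuous function $x\mapsto\alpha(x^{-1}E)$ vanishes on $\operatorname{supp}\rho=G$. By Fubini's theorem, $E$ is Haar-null. Thus Haar measure is absolutely continuous with respect to $\rho$.

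The measures that are absolutely continuous with respect to Haar measure form a two-sided ideal. So the Haar-singular part of $\theta\mu^{kn}$ has mass at most $(1-\|\alpha\|)^n$. It follows that $p=1$, and Theorem 4(4) gives $\Delta=0$. ∎

## 5. Proof of Theorem 5

*A symmetric measure that does not commute with $\mu$.* Choose $g\in G$ of infinite order. In a hyperbolic group,
$$E(g)=\{s\in G: s^{-1}g^ls=g^{\pm l}\text{ for some }l\ge1\}$$
is a virtually cyclic subgroup [Ol, §1]. Since $G$ is non-elementary, there is $s\in\operatorname{supp}\mu\setminus E(g)$.

The maps $m\mapsto g^msg^m$ and $m\mapsto g^msg^{-m}$ are then injective. Choose $m$ such that neither value lies in $\operatorname{supp}\mu$, and put $\kappa=\delta_{g^m}+\delta_{g^{-m}}$. Then
$$(\kappa\mu)(g^ms)\ge\mu(s)>0=(\mu\kappa)(g^ms),$$
so $\kappa\mu\ne\mu\kappa$.

*Construction of $\theta$.* Put $L=1-\mu$. Since $\mu$ is generating and $\mu(e)>0$, there is $k$ with $\operatorname{supp}\kappa\subseteq\operatorname{supp}\mu^k$. Then $|L\kappa L|\le C\mu^{k+2}$ for some $C$. Choose $t,\varepsilon>0$ with $C\varepsilon\le t$ and $(k+1)t+4\varepsilon<1$, and set
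$$\theta=(1-t)\mu+t\mu^{k+2}+\varepsilon L\kappa L.$$
This measure has total mass $1$ and dominates $(1-t)\mu$. It is therefore a generating probability measure with $\theta(e)>0$. It is also finitely supported and symmetric.

*The measures do not commute.* We have
$$\theta\mu-\mu\theta=\varepsilon L(\kappa\mu-\mu\kappa)L.$$
Suppose that a nonzero finitely supported signed measure $\alpha$ satisfied $\alpha=\mu\alpha$ or $\alpha=\alpha\mu$. The finite nonempty set on which $|\alpha|$ is maximal would then be invariant under left or right multiplication by $\operatorname{supp}\mu$. This is impossible, since $G$ is infinite. So multiplication by $L$ on either side is injective on finitely supported measures, and $\theta\mu\ne\mu\theta$.

*Each measure asymptotically centralises the other.* Put $T=1+t(\mu+\dots+\mu^{k+1})$. Then
$$1-\theta=UL=LV,\qquad\text{where } U=T-\varepsilon L\kappa,\quad V=T-\varepsilon\kappa L.$$
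Both $\|U-1\|$ and $\|V-1\|$ are at most $(k+1)t+4\varepsilon<1$. So $U$ and $V$ are invertible in $\ell^1(G)$, and
$$\|\theta\mu^n-\mu^n\theta\|\le(\|U\|+\|V\|)\,\|(1-\mu)\mu^n\|,$$
$$\|\mu\theta^n-\theta^n\mu\|\le(\|U^{-1}\|+\|V^{-1}\|)\,\|(1-\theta)\theta^n\|.$$
Any probability measure $\lambda$ with $\lambda(e)>0$ can be written as $(1-q)\delta_e+q\lambda_1$, with $0<q<1$ and $\lambda_1$ a probability measure. The binomial expansion and unimodality give
$$\|(1-\lambda)\lambda^n\|\le2\max_i\tbinom niq^i(1-q)^{n-i}=O(n^{-1/2}).$$
Apply this to $\mu$ and to $\theta$. ∎

**Example.** On the free group $\langle a,b\rangle$, let $\mu$ be uniform on $\{e,a^{\pm1},b^{\pm1}\}$, and let $\kappa=\delta_a+\delta_{a^{-1}}$. Then $\kappa\mu\ne\mu\kappa$, $|L|\le4\mu$ and $\kappa\le5\mu$. So we may take $k=1$, $C=80$ and
$$\theta=\tfrac34\mu+\tfrac14\mu^3+\tfrac1{320}(1-\mu)(\delta_a+\delta_{a^{-1}})(1-\mu).$$

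## 6. Proof of Theorem 6

Let $h$ be real and $P$-harmonic, with $|h|\le1$. Since $QP^nh=Qh$, asymptotic commutativity gives $P^nQh\to Qh$ pointwise. By bounded convergence, $PQh=Qh$. Thus $g=Qh-h$ is bounded and $P$-harmonic.

By Jensen's inequality and the domination hypothesis,
$$\frac{g(y)^2}{w(y)}\le\int(h(z)-h(y))^2\,\tilde P(y,dz)\qquad\text{for all }y.$$
We now use the classical square-increment estimate for martingales; see [Ra], and [BF, §3] for its history. The numbers $a_n=\mathbb E\,h(\xi_n)^2$ are non-decreasing in $[0,1]$, and $\mathbb E(h(\xi_{n+k})-h(\xi_n))^2=a_{n+k}-a_n$. Therefore
$$\mathbb E\sum_n\frac{g(\xi_n)^2}{w(\xi_n)}\le\sum_k2^{-k-1}\sum_n(a_{n+k}-a_n)\le\sum_kk\,2^{-k-1}=1.$$
The bounded martingale $g(\xi_n)$ converges almost surely. Since $\sum_n1/w(\xi_n)=\infty$, its limit must be $0$. Hence $g(x)=0$.

For sharpness, let $M=\mathbb Z_{\ge0}\times\{\pm1\}$, $x=(0,1)$ and $\varepsilon_n=4/w_n\le1/2$. Let $P$ move from $(n,i)$ to $(n+1,-i)$ with probability $\varepsilon_n$, and otherwise to $(n+1,i)$. Let $Q$ be $P$ followed by a change of sign.

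The change of sign commutes with $P$, so $PQ=QP$. At the state $(n,i)$ we have $Q\le\varepsilon_n^{-1}P\le w_n\tilde P$, so we may take $w(n,i)=w_n$. The function
$$h(n,i)=i\prod_{k\ge n}(1-2\varepsilon_k)$$
is bounded and $P$-harmonic. It is not identically zero, because $\sum\varepsilon_k<\infty$. Finally, $Qh=-h$. ∎

**Remark.** Theorem 6 also contains the criterion of Gournay quoted in the introduction. On a countable group, take $P=P_\mu$, $Q(y,\cdot)=\delta_{sy}$ and $w(y)=1/\rho(y^{-1}sy)$. These kernels commute. Applying the theorem at $x=e$ to all left translates of a harmonic function gives $H(\mu)\subseteq H(\delta_s)$ whenever $\sum_n\rho(W_n^{-1}sW_n)=\infty$ almost surely.
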